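\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,hyperref,fullpage}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A Short Proof of the Unique Expectation Theorems]{A Short Proof of the Unique Expectation\\ Theorems for Discrete Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Zarikian proved that the inclusion of a unital $C^*$-algebra in its reduced or full crossed product by a discrete group has a unique conditional expectation exactly when the action is free, and a unique pseudo-expectation exactly when the action is properly outer. We give one short proof of all four statements. Its only construction is the compression of a $2 \times 2$ matrix by a column isometry, which replaces Wittstock's decomposition theorem, the order-limit arguments, and the separate treatment of conditional expectations. As an application, we obtain the same characterizations for twisted crossed products.
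\end{abstract}
\maketitle

\section{Introduction}

Suppose that a unital $C^*$-algebra $\B$ contains a $C^*$-subalgebra $\A$ with the same unit. We call $\A \subseteq \B$ a \emph{$C^*$-inclusion}, and consider the unital completely positive (ucp) maps on $\B$ which fix $\A$ pointwise. Those with values in $\A$ are the \emph{conditional expectations}. Those with values in the injective envelope $I(\A)$ are the \emph{pseudo-expectations} of Pitts \cite{Pitts2017}.\\

When $\B$ is the reduced or full crossed product of $\A$ by a discrete group $G$, Zarikian determined when each kind of expectation is unique \cite[Thms. 3.2 \& 3.5]{Zarikian2019}, extending his work with Pitts on the abelian case \cite[Thm. 4.6]{PittsZarikian2015}. Uniqueness of the conditional expectation is equivalent to freeness of the action (Theorem \ref{CE} below), and uniqueness of the pseudo-expectation is equivalent to proper outerness (Theorem \ref{pseudo}). The purpose of this paper is to simplify the proofs.\\

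In \cite{Zarikian2019}, the two theorems are proved by different methods. For conditional expectations, a perturbation argument shows that a unique expectation is multiplicative on the relative commutant, and then faithfulness is invoked. For pseudo-expectations, a completely bounded bimodule map is split into completely positive ones by Wittstock's theorem \cite{Wittstock1981}, and one of the pieces is made unital by means of order limits in $I(\A)$. The converse needs a further lemma on intertwiners, proved with polar decomposition, order limits, and the identity $\A' \cap I(\A) = Z(I(\A))$.\\

Other routes are known. By injectivity and rigidity, a pseudo-expectation on $\A \rtimes_r G$ extends to a conditional expectation on $I(\A) \rtimes_r G$; see the proof of \cite[Thm. 2.1.2]{Zarikian2024}, and \cite{Kawabe2017} and \cite[Thm. 6.4]{KennedySchafhauser2019} for equivariant versions. This quickly reduces the second theorem to the first, but it leaves the first to be proved, and it does not directly cover full crossed products, which need not preserve inclusions. The same proof in \cite{Zarikian2024} builds a non-canonical pseudo-expectation from a unitary representation of a cyclic subgroup, using $AW^*$-theory, amenability, and injectivity. Finally, proper outerness implies uniqueness by way of Kishimoto's condition and aperiodicity \cite[Prop. 2.4 \& Thm. 3.6]{KwasniewskiMeyer2022}.\\

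Here we allow the ucp maps to take values in an \emph{arbitrary} $C^*$-algebra $\D \supseteq \A$, to which the action need not extend. Uniqueness then holds if and only if $\D$ contains no non-zero $v$ with $va = \alpha_g(a)v$ for all $a \in \A$ and some $g \neq e$ (Theorem \ref{main}). Given such a $v$, of norm less than $1$, we compress by the isometry
\[
    V = \begin{bmatrix} (1-v^*v)^{1/2}\\ v \end{bmatrix}.
\]
One compression gives a formula for a second expectation, and another proves the lemma on intertwiners (Lemma \ref{rigid}). The two theorems are the cases $\D = \A$ and $\D = I(\A)$. Reduced and full crossed products are handled together, and we quote only three background facts, labeled (F1)--(F3) below, all of which \cite{Zarikian2019} also uses.\\

The ingredients have antecedents. The isometry $V$ is a column of Halmos's unitary dilation \cite{Halmos1950}. The term $\bbE(xg^{-1})v$ in our formula appears in Zarikian's completely bounded map, and placing such a map in the corner of a completely positive matrix is Paulsen's off-diagonal technique \cite[Ch. 8]{Paulsen2002}; the point is that here the whole matrix can be written down. For $\D = \A$, our formula perturbs the canonical expectation by an element of the relative commutant, as in \cite[Prop. 3.1]{Zarikian2019}, which draws on \cite{Stormer2013}. Lemma \ref{rigid} is Zarikian's, as is the idea of proving it by rigidity. Our proof applies that idea to the intertwiner itself instead of its polar part, and ends with the usual multiplicative-domain computation \cite{Choi1974}.

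\section{Preliminaries}

\subsection{Discrete Crossed Products}

Throughout, $(\A,G,\alpha)$ is a discrete $C^*$-dynamical system: $\A$ is a unital $C^*$-algebra, $G$ is a discrete group, and $\alpha:G \to \Aut(\A)$ is a homomorphism. Let $\B$ be either the reduced crossed product $\A \rtimes_r G$ or the full crossed product $\A \rtimes G$. We regard each $g \in G$ as a unitary in $\B$, so that $ga = \alpha_g(a)g$ for $a \in \A$, and the products $ag$ span a dense subspace of $\B$. In both cases we write $\bbE:\B \to \A$ for the canonical conditional expectation, which satisfies $\bbE(g) = 0$ for $g \neq e$. It is faithful on $\A \rtimes_r G$. We will use Choi's bimodule property \cite{Choi1974} (see also \cite[Thm. 3.18]{Paulsen2002}) without further comment:
\begin{enumerate}
\item[(F1)] If $\A \subseteq \B$ and $\A \subseteq \D$ are $C^*$-inclusions and $\theta:\B \to \D$ is a ucp map fixing $\A$ pointwise, then $\theta(axb) = a\theta(x)b$ for all $a, b \in \A$ and $x \in \B$.
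\end{enumerate}

\subsection{Hamana's Injective Envelope}

We need the following properties of $I(\A)$, from \cite[Thm. 4.1 \& Cor. 4.2]{Hamana1979}:
\begin{enumerate}
\item[(F2)] $\A \subseteq I(\A)$ is a $C^*$-inclusion which is \emph{rigid}, meaning that the identity is the only ucp map $I(\A) \to I(\A)$ fixing $\A$ pointwise. Each $\beta \in \Aut(\A)$ extends uniquely to $\tilde{\beta} \in \Aut(I(\A))$.
\end{enumerate}

\subsection{Dynamics}

For a $C^*$-inclusion $\A \subseteq \D$ and $\beta \in \Aut(\A)$, the \emph{dependent elements} for $\beta$ in $\D$ form the linear space
\[
    \Dep(\beta,\D) = \{v \in \D: va = \beta(a)v \text{ for all } a \in \A\}.
\]
One calls $\beta$ \emph{freely acting} if $\Dep(\beta,\A) = 0$, and \emph{quasi-inner} if its extension to the injective envelope is inner. It is \emph{properly outer} if none of its restrictions to non-zero invariant ideals $\J \subseteq \A$ is quasi-inner. As in \cite[\S 2.3]{Zarikian2019}, we work with Hamana's reformulation of the last notion (\cite[Prop. 5.1]{Hamana1982} and \cite[Thm. 7.4 \& Rmk. 7.5]{Hamana1985}):
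\begin{enumerate}
\item[(F3)] $\beta$ is properly outer if and only if $\tilde{\beta}$ is freely acting, i.e., the only $v \in I(\A)$ with $vt = \tilde{\beta}(t)v$ for all $t \in I(\A)$ is $v = 0$.
\end{enumerate}
An action of $G$ is \emph{free} (resp. \emph{properly outer}) if $\alpha_g$ is freely acting (resp. properly outer) for each $g \neq e$. Everything that follows rests on the next observation.

\begin{lemma} \label{isometry}
Let $\A \subseteq \D$ be a $C^*$-inclusion, $\beta \in \Aut(\A)$, and $v \in \Dep(\beta,\D)$, with $\|v\| < 1$. Set $d = (1-v^*v)^{1/2}$ and $V = \left[\begin{smallmatrix} d\\ v \end{smallmatrix}\right]$. Then
\[
    V^*\begin{bmatrix} a & 0\\ 0 & \beta(a) \end{bmatrix}V = a, \quad a \in \A.
\]
In particular, $V^*V = 1$.
\end{lemma}

\begin{proof}
Taking adjoints in $va^* = \beta(a^*)v$ gives $av^* = v^*\beta(a)$, so that $av^*v = v^*\beta(a)v = v^*va$. Hence $d$ commutes with $\A$, and $dad + v^*\beta(a)v = (d^2 + v^*v)a = a$.
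\end{proof}

\begin{lemma} \label{rigid}
Let $\beta \in \Aut(\A)$ and $v \in \Dep(\beta,I(\A))$. Then $vt = \tilde{\beta}(t)v$ for all $t \in I(\A)$.
\end{lemma}

\begin{proof}
Scale $v$ so that $\|v\| < 1$, and let $\rho(t) = \diag(t,\tilde{\beta}(t))$, $t \in I(\A)$. By Lemma \ref{isometry}, the map $t \mapsto V^*\rho(t)V$ is ucp and fixes $\A$ pointwise, so it is the identity, by rigidity. Since $\rho$ is a $*$-homomorphism,
\[
    (\rho(t)V - Vt)^*(\rho(t)V - Vt) = t^*t - t^*t - t^*t + t^*t = 0.
\]
The second entry of the equation $\rho(t)V = Vt$ is the assertion.
\end{proof}

\section{Unique Expectations}

\subsection{Unique Extensions}

We first settle the uniqueness question for an arbitrary target algebra, and then specialize.

\begin{theorem} \label{main}
Let $\B$ be $\A \rtimes_r G$ or $\A \rtimes G$, and let $\A \subseteq \D$ be any $C^*$-inclusion. Then $\bbE$ is the only ucp map $\B \to \D$ fixing $\A$ pointwise if and only if $\Dep(\alpha_g,\D) = 0$ for all $g \neq e$.
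\end{theorem}

\begin{proof}
($\Rightarrow$) Fix $g \neq e$ and $v \in \Dep(\alpha_g,\D)$, scaled so that $\|v\| < 1$. Let $d$ and $V$ be as in Lemma \ref{isometry}, and define $\theta_v:\B \to \D$ by
\[
    \theta_v(x) = V^*\begin{bmatrix} \bbE(x) & \bbE(xg^{-1})\\ \bbE(gx) & \bbE(gxg^{-1}) \end{bmatrix}V, \quad x \in \B.
\]
The middle matrix is $\bbE$ applied entrywise to $\left[\begin{smallmatrix} 1\\ g \end{smallmatrix}\right]x\left[\begin{smallmatrix} 1\\ g \end{smallmatrix}\right]^*$, so $\theta_v$ is completely positive. For $x = a \in \A$, this matrix is $\diag(a,\alpha_g(a))$, so $\theta_v(a) = a$, by Lemma \ref{isometry}. Thus $\theta_v = \bbE$, and evaluating at $g$ gives
\[
    0 = \theta_v(g) = V^*\begin{bmatrix} 0 & 1\\ \bbE(g^2) & 0 \end{bmatrix}V = dv + v^*\bbE(g^2)d.
\]
Replacing $v$ by $iv$, which does not change $d$, gives $dv - v^*\bbE(g^2)d = 0$ as well. Hence $dv = 0$. Since $d$ is invertible, $v = 0$.

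($\Leftarrow$) Let $\theta:\B \to \D$ be a ucp map fixing $\A$ pointwise. Applying $\theta$ to $ga = \alpha_g(a)g$ shows that $\theta(g) \in \Dep(\alpha_g,\D)$, so $\theta(g) = 0$ for $g \neq e$. Therefore $\theta(ag) = a\theta(g) = \bbE(ag)$ for all $a \in \A$ and $g \in G$, and $\theta = \bbE$.
\end{proof}

\subsection{Unique Conditional Expectations}

The case $\D = \A$ gives the first of Zarikian's theorems. His statement includes a condition on the relative commutant, which we recover by the standard argument with Fourier coefficients.

\begin{theorem}[\cite{Zarikian2019}] \label{CE}
For a discrete $C^*$-dynamical system $(\A,G,\alpha)$, the following are equivalent:
\begin{enumerate}
\item[i.] $\A \subseteq \A \rtimes_r G$ has a unique conditional expectation;
\item[ii.] $\A \subseteq \A \rtimes G$ has a unique conditional expectation;
\item[iii.] the action is free;
\item[iv.] $\A' \cap (\A \rtimes_r G) = Z(\A)$.
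\end{enumerate}
\end{theorem}

\begin{proof}
(i $\iff$ iii) and (ii $\iff$ iii) Theorem \ref{main}, with $\D = \A$.

(iii $\implies$ iv) Let $x \in \A' \cap (\A \rtimes_r G)$. Then $\bbE(gx)a = \bbE(gax) = \alpha_g(a)\bbE(gx)$ for all $a \in \A$, so $\bbE(gx) = 0$ for $g \neq e$. Thus $y = x - \bbE(x)$ satisfies $\bbE(agy) = 0$ for all $a \in \A$ and $g \in G$. By density, $\bbE(y^*y) = 0$, and by faithfulness, $x = \bbE(x) \in \A' \cap \A = Z(\A)$.

(iv $\implies$ iii) If $g \neq e$ and $v \in \Dep(\alpha_g,\A)$, then $g^{-1}v$ commutes with $\A$, and so lies in $\A$. Hence $g^{-1}v = \bbE(g^{-1}v) = \bbE(g^{-1})v = 0$, and $v = 0$.
\end{proof}

\subsection{Unique Pseudo-Expectations}

The case $\D = I(\A)$ gives the second theorem.

\begin{theorem}[\cite{Zarikian2019}] \label{pseudo}
For a discrete $C^*$-dynamical system $(\A,G,\alpha)$, the following are equivalent:
\begin{enumerate}
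\item[i.] $\A \subseteq \A \rtimes_r G$ has a unique pseudo-expectation;
\item[ii.] $\A \subseteq \A \rtimes G$ has a unique pseudo-expectation;
\item[iii.] the action is properly outer.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, each of (i) and (ii) says that $\Dep(\alpha_g,I(\A)) = 0$ for all $g \neq e$. By Lemma \ref{rigid}, $\Dep(\alpha_g,I(\A))$ is exactly the space of dependent elements for $\tilde{\alpha}_g$. By (F3), this space is zero if and only if $\alpha_g$ is properly outer.
\end{proof}

\section{Applications}

\subsection{Twisted Crossed Products}

The proof of Theorem \ref{main} looks at one unitary at a time, and it does not use the value of $\bbE(g^2)$. The group structure can therefore be dropped.

\begin{corollary} \label{normalizers}
Let $\A \subseteq \B$ be a $C^*$-inclusion with a conditional expectation $E$. Let $\{u_j\}$ be unitaries in $\B$ such that $u_j\A u_j^* = \A$ and $E(u_j) = 0$ for all $j$, and such that $\A + \sum_j \A u_j$ is dense in $\B$. Then $E$ is the unique conditional expectation (resp. pseudo-expectation) if and only if every $\Ad(u_j)|_{\A}$ is freely acting (resp. properly outer).
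\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{main} with $E$, $u_j$, and $\Ad(u_j)|_{\A}$ in place of $\bbE$, $g$, and $\alpha_g$. Take $\D = \A$ for conditional expectations. For pseudo-expectations, take $\D = I(\A)$ and apply Lemma \ref{rigid} and (F3).
\end{proof}

This covers twisted crossed products of unital $C^*$-algebras by discrete groups, in the reduced norm, the full norm, or any $C^*$-norm in between. For conditional expectations on reduced twisted crossed products, compare \cite[\S 4]{Kodaka2019}.

\subsection{Explicit Pseudo-Expectations}

We close by computing the maps $\theta_v$ in \cite[Ex. 2.1.3]{Zarikian2024}. There $\A = K(\ell^2) + \mathbb{C}1$, $I(\A) = B(\ell^2)$, and $G = \{e,g\}$ acts by $\alpha_g = \Ad(U)$, for a self-adjoint unitary $U \notin \A$. Zarikian shows that the pseudo-expectations are the maps
\[
    a_0 + a_1g \mapsto a_0 + ta_1U, \quad -1 \leq t \leq 1,
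\]
and that only $t = 0$ gives a conditional expectation. For $v = sU$ with $-1 < s < 1$, our formula yields $\theta_v(g) = 2s\sqrt{1-s^2}\,U$, so it produces every one of these maps. On the other hand, $\theta_{iv} = \bbE$. This is why the proof of Theorem \ref{main} tests both $v$ and $iv$.

\begin{thebibliography}{99}

\bibitem{Choi1974} M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. \textbf{18} (1974), 565--574.

\bibitem{Halmos1950} P. R. Halmos, \emph{Normal dilations and extensions of operators}, Summa Brasil. Math. \textbf{2} (1950), 125--134.

\bibitem{Hamana1979} M. Hamana, \emph{Injective envelopes of $C^*$-algebras}, J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem{Hamana1982} M. Hamana, \emph{Tensor products for monotone complete $C^*$-algebras, I}, Japan. J. Math. (N.S.) \textbf{8} (1982), 259--283.

\bibitem{Hamana1985} M. Hamana, \emph{Injective envelopes of $C^*$-dynamical systems}, T\^{o}hoku Math. J. (2) \textbf{37} (1985), 463--487.

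\bibitem{Kawabe2017} T. Kawabe, \emph{Uniformly recurrent subgroups and the ideal structure of reduced crossed products}, arXiv:1701.03413.

\bibitem{KennedySchafhauser2019} M. Kennedy and C. Schafhauser, \emph{Noncommutative boundaries and the ideal structure of reduced crossed products}, Duke Math. J. \textbf{168} (2019), 3215--3260.

\bibitem{Kodaka2019} K. Kodaka, \emph{Strong Morita equivalence for inclusions of $C^*$-algebras induced by twisted actions of a countable discrete group}, arXiv:1910.03774.

\bibitem{KwasniewskiMeyer2022} B. K. Kwa\'{s}niewski and R. Meyer, \emph{Aperiodicity: the almost extension property and uniqueness of pseudo-expectations}, Int. Math. Res. Not. IMRN (2022); arXiv:2007.05409.

\bibitem{Paulsen2002} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{Pitts2017} D. R. Pitts, \emph{Structure for regular inclusions. I}, J. Operator Theory \textbf{78} (2017), 357--416.

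\bibitem{PittsZarikian2015} D. R. Pitts and V. Zarikian, \emph{Unique pseudo-expectations for $C^*$-inclusions}, Illinois J. Math. \textbf{59} (2015), 449--483.

\bibitem{Stormer2013} E. St{\o}rmer, \emph{Positive Linear Maps of Operator Algebras}, Springer, 2013.

\bibitem{Wittstock1981} G. Wittstock, \emph{Ein operatorwertiger Hahn-Banach Satz}, J. Funct. Anal. \textbf{40} (1981), 127--150.

\bibitem{Zarikian2019} V. Zarikian, \emph{Unique expectations for discrete crossed products}, Ann. Funct. Anal. \textbf{10} (2019), 60--71; arXiv:1707.09339. (Result numbers refer to the journal version, and descriptions of proofs to the arXiv version.)

\bibitem{Zarikian2024} V. Zarikian, \emph{Unique pseudo-expectations for hereditarily essential $C^*$-inclusions}, arXiv:2406.19484.

\end{thebibliography}

\end{document}
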